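# Sharp maximal regularity for superquadratic parabolic Hamilton–Jacobi equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $u_t-\Delta u+|Du|^\gamma=f$ on the torus, for $\gamma>2$. At the critical exponent $q_c=(d+2)(\gamma-1)/\gamma$, we bound the interior $L^{q_c}$ norms of $u_t$, $D^2u$ and $|Du|^\gamma$ by $C(1+\|f\|_{L^{q_c}})^{d+1}$. Neither equi-integrability of $f$ nor a bound on $u$ is needed, and the power $d+1$ is optimal. More generally, for every finite $q>1+d(\gamma-1)/\gamma$, we find the best integrability of these quantities and their optimal growth in $\|f\|_{L^q}$. Maximal regularity fails for all $1<q<q_c$. We also prove local estimates for more general Hamiltonians.

## 1. Introduction

Let $d\ge1$, $\gamma>2$ and $\gamma'=\gamma/(\gamma-1)\in(1,2)$. Consider
$$u_t-\Delta u+|Du|^\gamma=f\qquad\text{in }\Pi=\mathbb T^d\times(0,T),\tag{1.1}$$
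where $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Fix $0<\tau<T/2$ and put $\Pi_\tau=\mathbb T^d\times(\tau,T-\tau)$. We want to estimate
$$R_s(u;V)=\|u_t\|_{L^s(V)}+\|D^2u\|_{L^s(V)}+\big\||Du|^\gamma\big\|_{L^s(V)}.$$
Two exponents matter:
$$q_c=\frac{d+2}{\gamma'},\qquad p_0=1+\frac d{\gamma'}.$$
They satisfy $(d+2)/2<p_0<q_c$.

### Previous results

Maximal $L^q$-regularity is the problem, raised by P.-L. Lions for stationary equations, of bounding $R_q$ in terms of $\|f\|_{L^q}$. For $\gamma>2$, the best results we know of are the following.

* Cirant and Goffi [8] proved it for $q>(d+2)(\gamma-1)/2$.
* Cirant [6] proved it locally for all $q>q_c$, for Hamiltonians $h(x,t)|Du|^\gamma$ with $h$ positive and continuous. The bound is an unspecified function of $\|f\|_{L^q}$ and $\|u\|_{L^\infty}$. At $q=q_c$, he proved a Hölder estimate for equi-integrable families of sources.
* Kong and Zeng [11, Theorem 1.1] reached $q=q_c$ for $d\ge2$. For solutions in $W^{2,1}_{q_c}(\Pi)$, they bound $R_{q_c}(u;\Pi_\tau)$ by an unspecified function of $\|f\|_{L^{q_c}}$, $\|u\|_{L^\infty}$, and the modulus of equi-integrability of $|f|^{q_c}$.

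The introduction of [6] leaves open whether maximal regularity fails below $q_c$, whether $L^\infty$ bounds fail there, and whether estimates independent of $\|u\|_{L^\infty}$ exist. The lack of explicit bounds in this theory is discussed in [9].

For the stationary equation, an estimate depending only on the norm of $f$ is false at the critical exponent $d/\gamma'$ [7]; see [10] for the stationary endpoint theory. We show that the parabolic equation behaves differently.

### New results

For $p_0<q<\infty$, define
$$q^*=\begin{cases}q,&q\ge q_c,\\ q-d(q_c-q),&q\le q_c,\end{cases}\qquad
\kappa(q)=\begin{cases}\dfrac{\gamma'q-1}{\gamma'q-d-1},&q\ge q_c,\\[2mm] \dfrac{(d+1)q}{q^*},&q\le q_c.\end{cases}$$
Note that $q^*>1+d/\gamma$ and $\kappa(q_c)=d+1$.

**Theorem 1.** *Let $p_0<q<\infty$ and $p_0<p<\min\{q,q_c\}$. Suppose $u\in W^{2,1}_{p,\mathrm{loc}}(\Pi)$ solves (1.1) a.e., with $f\in L^q(\Pi)$. Then*
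$$R_{q^*}(u;\Pi_\tau)\le C\big(1+\|f\|_{L^q}\big)^{\kappa(q)}.\tag{1.2}$$
*If $f$ also belongs to the weak Lebesgue space $L^{q_c,\infty}(\Pi)$, then*
$$R_q(u;\Pi_\tau)\le C\big(1+\|f\|_{L^{q_c,\infty}}\big)^{dq_c/q}\big(1+\|f\|_{L^q}\big).\tag{1.3}$$
*Here $C$ depends only on $d,\gamma,p,q,T,\tau$. In particular,*
$$R_{q_c}(u;\Pi_\tau)\le C\big(1+\|f\|_{L^{q_c}(\Pi)}\big)^{d+1}.\tag{1.4}$$

Estimate (1.4) removes both the equi-integrability and the $L^\infty$ hypothesis from the theorem of Kong and Zeng. Membership in $W^{2,1}_{q_c,\mathrm{loc}}$ is now a conclusion rather than an assumption.

**Theorem 2 (local version).** *Let $V\Subset\mathcal O\subset\mathbb R^{d+1}$ be bounded open sets, and let $h$ be positive and continuous on $\mathcal O$. Let $H$ be a Borel function such that, for every $\varepsilon>0$,*
$$\big|H(z,\xi)-h(z)|\xi|^\gamma\big|\le\varepsilon|\xi|^\gamma+C_\varepsilon\qquad(z\in\mathcal O,\ \xi\in\mathbb R^d).$$
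*Let $p,q$ be as in Theorem 1. Suppose $u\in W^{2,1}_{p,\mathrm{loc}}(\mathcal O)$ solves $u_t-\Delta u+H(z,Du)=f\in L^q(\mathcal O)$. Then (1.2) and (1.3) hold with $V$ in place of $\Pi_\tau$, after adding $C\mathcal M^\gamma$ to their right sides, where*
$$\mathcal M=\min\big\{\operatorname{osc}_{\mathcal O}u,\ \|u\|_{L^1(\mathcal O)}+\|f\|_{L^1(\mathcal O)}\big\}.$$
*The constants depend only on $d,\gamma,p,q,H,V,\mathcal O$.*

A local estimate must involve $u$, as the solutions $\xi\cdot x-|\xi|^\gamma t$ show. By the embedding $W^{2,1}_{q_c}\subset C^{2-\gamma',\,1-\gamma'/2}$, Theorem 2 also removes equi-integrability from the critical Hölder estimate of [6].

**Theorem 3 (sharpness).** *There are classical solutions of (1.1), with smooth sources and zero initial data, having the following properties. Norms are taken on $\Pi_\tau$, which contains the supports of the sources. The constants $c,C>0$ do not depend on $M$.*

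1. *If $q>q_c$ and $M$ is large, there is a solution with $\|f\|_q\le CM$ and $\||Du|^\gamma\|_q\ge cM^{\kappa(q)}$.*
2. *If $p_0<q\le q_c$ and $M$ is large, there is a sequence with $\|u_n\|_\infty\to0$, $\|f_n\|_q\le CM$ and $\||Du_n|^\gamma\|_{q^*}\ge cM^{\kappa(q)}$. Moreover, $\||Du_n|^\gamma\|_s\to\infty$ for every $s>q^*$.*
3. *If $1<q<q_c$, there is a sequence with $\|u_n\|_\infty+\|f_n\|_q\to0$ and $\||Du_n|^\gamma\|_q\to\infty$.*
4. *If $1\le q<p_0$, there is a sequence with $\|f_n\|_q\to0$, $\|u_n\|_\infty\to\infty$ and $\||Du_n|^\gamma\|_1\to\infty$.*

Thus $q^*$, $\kappa(q)$ and the threshold $p_0$ in (1.2) are optimal. We do not treat the borderline value $q=p_0$.

### Method and notation

Normalize a level of $|Du|^\gamma$ to be $1$, and consider cylinders whose radius and duration are both of order $N\ge1$. On such a cylinder, we approximate $u$ by a Lipschitz solution of the homogeneous equation, unless the large values of $|f|^p$ have integral at least of order $N$. The cylinder has volume of order $N^{d+1}$. A source of total mass $m$ therefore spoils a set of measure at most $Cm^{d+1}$. This explains the power in (1.4).

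The covering argument follows the scheme of Caffarelli–Peral [2] and Acerbi–Mingione [1]. Intrinsic cylinders in the style of DiBenedetto were used for first-order Hamilton–Jacobi equations by Cardaliaguet, Porretta and Tonon [4]. We use standard linear and semilinear parabolic theory [12], but none of the nonlinear maximal regularity results above.

Write
$$L_\sigma u=u_t-\sigma\Delta u+|Du|^\gamma,\qquad Q_r=B_r\times(-r,r).$$
The operator $L_\sigma$ is convex in $u$. The average of $g$ over $Q$ is denoted by $\langle g\rangle_Q$.

From now on $p\in(p_0,q_c)$ is fixed. Let $X_p$ be the class of $u\in W^{2,1}_{p,\mathrm{loc}}$ with $|Du|^\gamma\in L^p_{\mathrm{loc}}$. Such functions are continuous, since $p>(d+2)/2$.

In Sections 2 and 3, $\sigma\in(0,1]$, and constants depend only on $d,\gamma,p$ unless stated otherwise. In particular, they do not depend on $\sigma$.

## 2. Three lemmas

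The first lemma constructs a bounded subsolution that absorbs the source.

**Lemma 4.** *Let $F\ge0$ be continuous on $\overline{Q_1}$, with $\int_{Q_1}(F-1)_+^p\le\sigma^d$. Then there is a smooth function $\phi$ such that*
$$|\phi|\le C_0,\qquad L_\sigma\phi\le-F\qquad\text{on }\overline{Q_{3/4}}.$$

*Proof.* **Step 1: sets of measure at most one.** Let $\Gamma$ be the heat kernel, extended by zero for $t\le0$, and let $Y=L^1\cap L^\infty(\mathbb R^{d+1})$. Both $\Gamma$ and $D\Gamma$ are integrable on $\{t<1\}$ and bounded on $\{t>1\}$. Also $D\Gamma\in L^\gamma(\{t>1\})$, because $\|D\Gamma(\cdot,t)\|_\gamma^\gamma=Ct^{(d-(d+1)\gamma)/2}$. Young's inequality gives
$$\|\Gamma*G\|_\infty+\|D\Gamma*G\|_\infty+\|D\Gamma*G\|_\gamma\le C\|G\|_Y.$$

Hence there is $\varepsilon_0\in(0,1)$ such that, whenever $|E|\le1$, the map
$$G\longmapsto\varepsilon_0\mathbf 1_E+|D\Gamma*G|^\gamma$$
is a contraction of the ball of radius $4\varepsilon_0$ in $Y$. Its fixed point $G$ is nonnegative. For $\varepsilon_0$ small, the continuous function $\psi=-\Gamma*G$ satisfies
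$$L_1\psi=-\varepsilon_0\mathbf 1_E,\qquad -1\le\psi\le0,\qquad D\psi\in L^\infty.$$

**Step 2: sets of finite measure.** Split the time axis into consecutive intervals $I_0,\dots,I_{n-1}$, with $n\le1+|E|$, such that each $E\cap\{t\in I_j\}$ has measure at most one. Let $\psi_j$ be the function of Step 1 for this set. Define $\psi=\psi_j-j$ for $t\in I_j$.

All jumps of $\psi$ in time are downward. Thus $L_1\psi\le-\varepsilon_0\mathbf 1_E$ in distributions, and $|\psi|\le1+|E|$.

Given $\lambda\ge1$, write $\lambda=\varepsilon_0\nu^{\gamma'}$. Apply this construction to the image of $E$ under $(x,t)\mapsto(\nu x/\sigma,\nu^2t/\sigma)$, which has measure $\nu^{d+2}\sigma^{-d-1}|E|$. Set
$$\Psi(x,t)=\sigma\nu^{\gamma'-2}\psi(\nu x/\sigma,\nu^2t/\sigma).$$
Since $\gamma'<2$ and $d+\gamma'=\gamma'p_0$, we obtain
$$L_\sigma\Psi\le-\lambda\mathbf 1_E,\qquad |\Psi|\le C\big(1+\sigma^{-d}\lambda^{p_0}|E|\big).\tag{2.1}$$

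**Step 3: summing the levels.** For $k\ge1$, put
$$E_k=Q_1\cap\{2^k<F\le2^{k+1}\},\qquad w_k=\frac1{k(k+1)}.$$
Then $\sum w_k=1$ and $|E_k|\le2^{-(k-1)p}\sigma^d$. Only finitely many $E_k$ are nonempty. For these, take $\Psi_k$ from (2.1) with $E=E_k$ and $\lambda=2^{k+1}/w_k$. For the others, take $\Psi_k=0$.

By convexity, $\phi_0=\sum w_k\Psi_k$ satisfies $L_\sigma\phi_0\le2-F$ in distributions on $Q_1$. Since $p>p_0$,
$$|\phi_0|\le C+C\sum_{k\ge1} w_k^{1-p_0}2^{-k(p-p_0)}\le C.$$
By Jensen's inequality and the continuity of $F$, a sufficiently fine mollification $\phi_1$ of $\phi_0$ satisfies $L_\sigma\phi_1\le3-F$ on $\overline{Q_{3/4}}$. Take $\phi=\phi_1-3t$. ∎

The next two lemmas are variants of known barrier arguments [3, 5] and Bernstein estimates [13]. We include proofs because we need uniformity in $\sigma$.

**Lemma 5.** *Let $\beta=1-\gamma'/2$. Suppose $w$ is $C^{2,1}$ near $P=\{|x|^2\le t\le S\}$ and $L_\sigma w\le0$ on $P$. Then $w(x,t)\le w(0,0)+Ct^\beta$ on $P$.*

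*Proof.* Put $y=t-|x|^2$ and $W=at^\beta-by^\beta$. Where $y>0$, set $\xi=|x|/\sqrt y$. Direct computation gives
$$y^{\gamma'/2}L_\sigma W=\beta a(1+\xi^2)^{-\gamma'/2}-\beta b-\sigma\beta b\big(2d+4(1-\beta)\xi^2\big)+(2\beta b\xi)^\gamma.$$
Since $\gamma>2$, we can choose $b$ so large that the last term exceeds the negative terms for all $\xi\ge1$. Then choose $a$ so large that the expression is also positive for $\xi\le1$.

The maximum of $w-W$ on $P$ cannot occur where $y>0$, since there we would have $L_\sigma w\ge L_\sigma W>0$. It cannot occur where $|x|^2=t>0$, since $W$ has inward radial derivative $-\infty$ there. So it occurs at the origin. ∎

**Lemma 6.** *If $v$ is a classical solution of $L_\sigma v=0$ in $Q_{1/32}$ and $|v|\le M$, then $|Dv|\le C(1+M)$ in $Q_{1/64}$.*

*Proof.* By Schauder theory, we may differentiate the equation in $x$. Let $\omega=|Dv|$ and
$$\mathcal P=\partial_t-\sigma\Delta+\gamma|Dv|^{\gamma-2}Dv\cdot D.$$
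Then $\mathcal Pv=(\gamma-1)\omega^\gamma$ and $\mathcal P(D_iv)=0$. Consequently $\mathcal P\omega\le0$ where $\omega>0$.

Take $\zeta\in C_c^\infty(Q_{1/32})$ with $0\le\zeta\le1$ and $\zeta=1$ on $Q_{1/64}$. Define $b$ by $b(\gamma-1)=\gamma\|D\zeta\|_\infty+1$. Consider a maximum point of $Z=\zeta\omega-bv$ on $\operatorname{supp}\zeta$. If $\zeta\omega>0$ there, then $\zeta D\omega=bDv-\omega D\zeta$, and
$$0\le\mathcal PZ\le\Big(|\zeta_t|+|\Delta\zeta|+\frac{2|D\zeta|(b+|D\zeta|)}{\zeta}\Big)\omega+\gamma|D\zeta|\omega^\gamma-b(\gamma-1)\omega^\gamma
\le\frac{C\omega}{\zeta}-\omega^\gamma.$$
Thus $(\zeta\omega)^{\gamma-1}\le C\zeta^{\gamma-2}\le C$ at that point. In every case $\max Z\le C+bM$, which proves the lemma. ∎

## 3. Approximation, uniformly in the viscosity

**Lemma 7.** *There is $K=K(d,\gamma,p)$ with the following property. For every $\varepsilon>0$, there is $\eta\in(0,1/4]$, depending only on $d,\gamma,p,\varepsilon$, such that the following holds. Let $u\in X_p$ near $\overline{Q_1}$ and $f\ge0$ satisfy*
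$$|L_\sigma u|\le f+\eta|Du|^\gamma\ \text{ a.e. in }Q_1,\qquad \int_{Q_1}(f/\eta-1)_+^p<\sigma^d.\tag{3.1}$$
*Assume at least one of the following conditions:*

* *(i) $\langle|Du|^\gamma\rangle_{Q_1}\le1$;*
* *(ii) $\operatorname{osc}_{Q_1}u\le1$;*
* *(iii) $u$ is the restriction of a function that is $\ell\mathbb Z^d$-periodic in $x$, with $\ell\le1/(16\sqrt d)$.*

*Then*
$$\big\langle(|Du|^\gamma-K)_+\big\rangle_{Q_{1/100}}\le\varepsilon.\tag{3.2}$$

*Proof.* Let $u_k$ be mollifications of $u$. They converge uniformly, and $Du_k\to Du$ in $L^{\gamma p}(Q_1)$. The continuous functions $(|L_\sigma u_k|-\eta|Du_k|^\gamma)_+$ converge in $L^p(Q_1)$ to a function bounded by $f$. It therefore suffices to treat smooth $u$ and continuous $f$, with $2$ in place of $1$ in (i) and (ii).

Normalize $u(0,0)=0$. Note that (3.1) implies $\|f\|_{L^p(Q_1)}\le C\eta$. Steps 1–3 below hold for every $\eta\le1/4$.

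**Step 1: a subsolution and a supersolution.** Let $a_\pm=(1\pm\eta)^{1/(\gamma-1)}$. Then
$$L_\sigma(a_\pm u)=a_\pm\big(L_\sigma u\pm\eta|Du|^\gamma\big),$$
so $L_\sigma(a_-u)\le f$ and $L_\sigma(a_+u)\ge-2f$. Take $\phi$ from Lemma 4 with $F=f/\eta$, and define
$$\underline u=(1-\eta)a_-u+\eta\phi,\qquad \overline u=\frac{a_+u-2\eta\phi}{1-2\eta}.$$
Apply convexity to the first formula and to $a_+u=(1-2\eta)\overline u+2\eta\phi$. This gives
$$L_\sigma\underline u\le0\le L_\sigma\overline u\qquad\text{on }\overline{Q_{3/4}}.\tag{3.3}$$
Each of $\underline u,\overline u$ has the form $bu+\psi$, where $b\in[1/2,3]$ is a constant, $|b-1|\le C\eta$, and $|\psi|\le4C_0\eta\le C_0$.

**Step 2: an oscillation bound.** Put $r=1/16$. Apply Lemma 5 to translates of $\underline u$. We get
$$u(x,t)\le u(x',t')+C$$
whenever $x,x'\in\overline{B_r}$, $t,t'\in[-2r,2r]$ and $t-t'\ge r$. Indeed, $|x-x'|^2\le t-t'\le1/4$, so the relevant paraboloid contains $(x,t)$ and lies in $Q_{3/4}$. Hence
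$$\operatorname{osc}_{Q_r}u\le C+J,\qquad J=\min_{\overline{B_r}}u(\cdot,-2r)-\max_{\overline{B_r}}u(\cdot,2r).$$
We claim that $J\le C$. In case (ii), this is immediate.

In case (i), take $0\le\psi\in C_c^\infty(B_r)$ with integral one. Then
$$J\le-\int_{-2r}^{2r}\!\int\psi u_t\le\int_{-2r}^{2r}\!\int\big(|D\psi||Du|+2\psi|Du|^\gamma+\psi f\big)\le C.$$

In case (iii), set $b=4C_0$ and $b'=2db+(2b)^\gamma+1$. Minimize $\overline u+b|x|^2+b't$ on $\overline{B_{3/4}}\times[-2r,2r]$. Every $x$ has a periodic translate $x'\in B_r$, and $|\overline u(x,t)-\overline u(x',t)|\le2C_0$. Since $b(9/16-r^2)>2C_0$, the minimum is not on the lateral boundary. At a minimum with $|x|<3/4$ and $t>-2r$, we would have
$$L_\sigma\overline u\le-b'+2db+(2b)^\gamma<0,$$
contrary to (3.3). So the minimum occurs at $t=-2r$. By periodicity, this gives $J\le C$.

Thus $|u|\le C$ on $\overline{Q_r}$ in all cases. It follows that
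$$|\underline u-u|+|\overline u-u|\le C_1\eta\qquad\text{on }\overline{Q_r}.\tag{3.4}$$

**Step 3: a nearby homogeneous solution.** We use penalization, because the superquadratic Dirichlet problem need not have a classical solution. Regard $B_r$ as a subset of $\mathbb T^d$. Choose smooth $\zeta,\chi:\mathbb T^d\to[0,1]$ such that:

* $\zeta$ is supported in $B_r$ and equals $1$ on $B_{3r/4}$;
* $\chi=0$ on $B_{r/2}$ and $\chi=1$ outside $B_{3r/4}$.

For $k>0$, consider
$$L_\sigma v+k\chi(v-\zeta u)=0\ \text{ in }\mathbb T^d\times(-r,r],\qquad v=\zeta u\ \text{ at }t=-r.\tag{3.5}$$
This problem has a classical solution on the whole interval. Indeed, the maximum principle bounds $v$. Each $D_iv$ then solves a linear equation with zeroth-order coefficient $k\chi\ge0$ and bounded source. So $Dv$ remains bounded and the local solution continues.

Set $\underline w=\zeta\underline u-2C_1\eta$ and $\overline w=\zeta\overline u+2C_1\eta$. By (3.4),
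$$\underline w\le\zeta u-C_1\eta,\qquad \overline w\ge\zeta u+C_1\eta.$$
On $B_{3r/4}$, these functions are a subsolution and a supersolution of (3.5), by (3.3). The same holds outside $B_{3r/4}$ if $k$ is large enough, because the penalty term dominates. Here $k$ may depend on $u$, $\phi$ and $\eta$.

Comparison gives $\underline w\le v\le\overline w$. Therefore
$$L_\sigma v=0,\qquad |v-u|\le3C_1\eta\qquad\text{in }Q_{1/32}.$$
By Lemma 6, $|Dv|^\gamma\le K$ on $Q_{1/64}$ for some $K=K(d,\gamma,p)$. This defines $K$.

**Step 4: convergence of gradients.** Suppose that, for some $\varepsilon$, no $\eta$ works. Take counterexamples $u_n,f_n,\sigma_n$ with $\eta_n\to0$, and let $v_n$ be given by Step 3.

On $Q_{1/64}$, the $v_n$ are uniformly bounded and uniformly Lipschitz in $x$. Their spatial mollifications at scale $\delta$ differ from them by at most $C\delta$ and have time derivatives bounded by $C/\delta$. So the $v_n$ are locally equicontinuous. Along a subsequence, $\sigma_n\to\sigma_\infty\in[0,1]$, and both $v_n$ and $u_n$ converge locally uniformly in $Q_{1/64}$ to a function $v$ with $|Dv|^\gamma\le K$.

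We claim that $L_{\sigma_\infty}v=0$ in distributions. If $\sigma_\infty>0$, interior estimates for the heat equation give local uniform convergence of $Dv_n$, and the claim follows. If $\sigma_\infty=0$, the equations give $|v_t|\le K$ in distributions, so $v$ is Lipschitz. By stability, it is a viscosity solution of $v_t+|Dv|^\gamma=0$. It therefore solves this equation at every point of differentiability, and the claim follows again.

Test (3.1) with $0\le\psi\in C_c^\infty(Q_{1/64})$. Since $f_n\to0$ in $L^1$ and $\eta_n\to0$,
$$\lim_n\int\psi|Du_n|^\gamma=\int v(\psi_t+\sigma_\infty\Delta\psi)=\int\psi|Dv|^\gamma.$$
Thus $\psi^{1/\gamma}Du_n$ converges weakly in $L^\gamma$ to $\psi^{1/\gamma}Dv$, and the norms converge. By uniform convexity, the convergence is strong. Since $|Dv|^\gamma\le K$, the left side of (3.2) tends to zero. This is a contradiction. ∎

## 4. The level-set estimate

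Let $\Omega\subset\mathbb R^{d+1}$ be bounded and open. Suppose $u\in X_p(\Omega)$ and $0\le f\in L^p(\Omega)$ satisfy
$$|L_1u|\le f+\eta g,\qquad g=|Du|^\gamma.\tag{4.1}$$
For $z=(x,t)$ and $\nu,N>0$, define
$$Q^\nu_N(z)=B_{N/\nu}(x)\times(t-N/\nu^2,\,t+N/\nu^2).$$
For fixed $\nu$, these cylinders are the balls of the metric $\max\{\nu|x-x'|,\nu^2|t-t'|\}$. Their measure is $|Q_1|N^{d+1}\nu^{-d-2}$. So Vitali's covering lemma applies, and fivefold enlargement multiplies measure by $5^{d+1}$ for every $\nu$.

Define the measure
$$\mu_\nu(E)=\nu^{d+2}\int_{E\cap\Omega}\Big(\frac{f}{\eta\nu^{\gamma'}}-1\Big)_+^p.$$
Call $Q=Q^\nu_N(z)$ **controlled** if $Q\Subset\Omega$ and at least one of the following holds:

* $\langle g\rangle_Q\le\nu^{\gamma'}$;
* $\operatorname{osc}_Qu\le N\nu^{\gamma'-2}$;
* $u$ is $\mathbb Z^d$-periodic in $x$ and $N/\nu\ge16\sqrt d$.

The rescaled function
$$\tilde u(y,t')=N^{-1}\nu^{2-\gamma'}u(x+Ny/\nu,\ t+Nt'/\nu^2)$$
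satisfies $L_{1/N}\tilde u=\nu^{-\gamma'}L_1u$ and $|D\tilde u|^\gamma=\nu^{-\gamma'}g$. The integral in (3.1) becomes $N^{-d-1}\mu_\nu(Q)$. Thus, if $\eta$ corresponds to $\varepsilon$ in Lemma 7, we have
$$\left.\begin{array}{c}N\ge1,\quad Q^\nu_N(z)\text{ controlled},\\ \mu_\nu(Q^\nu_N(z))<N\end{array}\right\}
\ \Longrightarrow\ \big\langle(g-K\nu^{\gamma'})_+\big\rangle_{Q^\nu_{N/100}(z)}\le\varepsilon\nu^{\gamma'}.\tag{4.2}$$

**Proposition 8.** *For each $1<s<\infty$, there is $\eta=\eta(d,\gamma,p,s)\in(0,1/4]$ with the following property. Assume (4.1), and let $U'\Subset U\Subset\Omega$ be open. Suppose $\rho>0$ and $\nu_0\ge\max\{1,1/\rho\}$ are such that*
$$Q^\nu_N(z)\text{ is controlled whenever }z\in U,\quad \nu\ge\nu_0,\quad \rho\nu\le N\le500\rho\nu.\tag{4.3}$$
*Put $\nu_j=2^j\nu_0$, $\lambda_j=\nu_j^{\gamma'}$ and $m_j=\mu_{\nu_j}(\Omega)$. Then*
$$R_s(u;U')^s\le C\big(\lambda_0^s+\|f\|_{L^s(\Omega)}^s+\Sigma_s\big),\qquad
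\Sigma_s=\sum_{j\ge0}\lambda_j^{s-q_c}m_j\min\{m_j,\nu_j\}^d,\tag{4.4}$$
*where $C$ depends only on $d,\gamma,p,s,\rho,U',U,\Omega$.*

*Proof.* We may assume that the right side is finite. A number $\theta\in(0,1)$, depending only on $d,\gamma,p,s$, will be fixed in Step 3. Choose $A=2^a$, with $a$ a positive integer, and then $\varepsilon>0$, such that
$$\theta A^{\gamma'}\ge K+1,\qquad \varepsilon A^{d+2}<1,\qquad 25^{d+1}\varepsilon A^{\gamma's}\le\tfrac12.\tag{4.5}$$
Let $\eta$ be given by Lemma 7 for this $\varepsilon$.

For $z\in U$ and $\nu\ge\nu_0$, call $Q=Q^\nu_N(z)$

* **$\nu$-heavy** if $1\le N\le\rho\nu$ and $\langle g\rangle_Q\ge\theta\nu^{\gamma'}$;
* **$\nu$-bad** if $1\le N\le500\rho\nu$ and $\mu_\nu(Q)\ge N$.

Let $E_\nu$ be the union of the $\nu$-heavy cylinders and $S_\nu$ the union of the $\nu$-bad cylinders. Both are open subsets of $\Omega$.

**Step 1: the bad set.** Choose disjoint $\nu_j$-bad cylinders, with parameters $N_i$, whose fivefold enlargements cover $S_{\nu_j}$. Then $\sum_iN_i\le m_j$ and $N_i\le\min\{m_j,500\rho\nu_j\}$. Since $\nu_j^{d+2}=\lambda_j^{q_c}$,
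$$|S_{\nu_j}|\le C\nu_j^{-d-2}\sum_iN_i^{d+1}\le C\lambda_j^{-q_c}m_j\min\{m_j,\nu_j\}^d.\tag{4.6}$$

**Step 2: decay of the heavy sets.** We prove that, for $\nu\ge\nu_0$,
$$|E_{A\nu}|\le25^{d+1}\varepsilon|E_\nu|+|S_\nu|.\tag{4.7}$$
Write $\lambda=\nu^{\gamma'}$. Let $\mathcal F$ be the family of $A\nu$-heavy cylinders that are not contained in $S_\nu$. Fix $Q'=Q^{A\nu}_{N'}(z)\in\mathcal F$. By (4.5),
$$\langle(g-K\lambda)_+\rangle_{Q'}\ge\lambda.\tag{4.8}$$

The cylinder $Q^\nu_{N'/A}(z)$ contains $Q'$ and has measure $A|Q'|$. The average of $g$ over it is therefore at least $\theta A^{\gamma'-1}\lambda\ge\theta\lambda$. Also $N'/A\le\rho\nu$. By continuity, there is a largest $n\in[N'/A,\rho\nu]$ such that
$$\langle g\rangle_{Q^\nu_n(z)}\ge\theta\lambda.$$

Suppose $\max\{n,1\}<N\le500\rho\nu$. Then $Q^\nu_N(z)$ is controlled: by maximality of $n$ if $N\le\rho\nu$, and by (4.3) otherwise. It is not $\nu$-bad, because it contains $Q'$. Applying (4.2) with $100N$ in place of $N$, we obtain
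$$\langle(g-K\lambda)_+\rangle_{Q^\nu_N(z)}\le\varepsilon\lambda\qquad\text{for }\max\{n,1\}\le N\le5\rho\nu.\tag{4.9}$$

If $n<1$, then $Q'\subset Q^\nu_1(z)$ and $|Q^\nu_1(z)|\le A^{d+2}|Q'|$. In that case (4.9) with $N=1$ contradicts (4.8), since $\varepsilon A^{d+2}<1$. Hence $n\ge1$, and $Q^\nu_n(z)$ is a $\nu$-heavy cylinder containing $Q'$.

Among all the cylinders $Q^\nu_n(z)$ obtained in this way, choose a disjoint family whose fivefold enlargements cover their union. Let $W$ be the union of these enlargements. By (4.9) with $N=5n$,
$$\int_W(g-K\lambda)_+\le5^{d+1}\varepsilon\lambda|E_\nu|.$$
Every member of $\mathcal F$ lies in $W$ and satisfies (4.8). A second application of Vitali's lemma, now to $\mathcal F$, gives
$$\Big|\bigcup\mathcal F\Big|\le\frac{5^{d+1}}{\lambda}\int_W(g-K\lambda)_+\le25^{d+1}\varepsilon|E_\nu|.$$
This proves (4.7).

Take $\nu=\nu_j$ in (4.7), multiply by $\lambda_{j+a}^s=A^{\gamma's}\lambda_j^s$, and sum over $0\le j\le J$. By (4.5), the terms containing $E_{\nu_j}$ can be absorbed. For the first $a$ levels, use $|E_{\nu_j}|\le|\Omega|$. Letting $J\to\infty$ and using (4.6), we obtain
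$$\sum_j\lambda_j^s|E_{\nu_j}|\le C(\lambda_0^s+\Sigma_s).$$
Consequently, the function $\mathcal N(z)=\sup\big(\{\lambda_0\}\cup\{\lambda_j:z\in E_{\nu_j}\}\big)$ satisfies
$$\|\mathcal N\|_{L^s(U)}^s\le C(\lambda_0^s+\Sigma_s).\tag{4.10}$$

**Step 3: from averages to point values.** Let $P_r(z)=B_r(x)\times(t-r^2,t+r^2)$ and $F=u_t-\Delta u$. For each $r>0$ and a.e. $z$ with $P_r(z)\Subset\Omega$,
$$|Du(z)|\le C_d\langle|Du|\rangle_{P_r(z)}+C_d\,r\sup_{r'\le r}\langle|F|\rangle_{P_{r'}(z)}.\tag{4.11}$$
To see this, scale to $r=1$ and take $\zeta\in C_c^\infty(P_1(0))$ equal to $1$ near the origin. Then $(\partial_t-\Delta)(\zeta\Gamma)=\delta_0-\psi$ with $\psi\in C_c^\infty(P_1(0))$. Therefore
$$Du=\psi*Du+D(\zeta\Gamma)*F.$$
Now use $|D(\zeta\Gamma)|\le C(|x|+|t|^{1/2})^{-d-1}$ and sum over dyadic parabolic annuli.

Let $\delta(z)$ be the distance from $z$ to the complement of $U$ in the metric $\max\{|x-x'|,|t-t'|^{1/2}\}$. For $z\in U$, define
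$$\Phi(z)=\sup_{r\le\delta(z)/2}\langle f+2g\rangle_{P_r(z)},\qquad
X(z)=\max\big\{\mathcal N(z),\ (2/\delta(z))^{\gamma'},\ \theta^{-1/\gamma}\Phi(z)\big\}.$$
For a.e. $z\in U$, we have $\lambda_0\le X(z)<\infty$. Choose $j$ with $X(z)<\lambda_j\le4X(z)$.

Then $z\notin E_{\nu_j}$, so the average of $g$ over $P_{1/\nu_j}(z)=Q^{\nu_j}_1(z)$ is less than $\theta\lambda_j$. Also $1/\nu_j<\delta(z)/2$ and $|F|\le f+2g$. Since $\lambda_j/\nu_j=\lambda_j^{1/\gamma}$, estimate (4.11) gives
$$|Du(z)|\le2C_d(\theta\lambda_j)^{1/\gamma}.$$
Thus $g\le C(d,\gamma)\theta X$ a.e. in $U$.

Let $\mathsf M$ be the parabolic Hardy–Littlewood maximal operator. Put $G=\delta^{\gamma'}g$, extended by zero outside $U$, so that $G\in L^p(\mathbb R^{d+1})$. Since $\delta\ge\delta(z)/2$ on the cylinders defining $\Phi(z)$, we have
$$G\le G_0+C_*\theta^{1/\gamma'}\mathsf MG,\qquad G_0=C\big(\mathcal N\mathbf 1_U+\mathsf M(f\mathbf 1_U)\big),$$
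where $C_*$ depends only on $d$ and $\gamma$.

Fix $\theta$ so that $\mathsf T=C_*\theta^{1/\gamma'}\mathsf M$ has norm at most $1/2$ on both $L^p$ and $L^s$. This operator is monotone and sublinear, so
$$G\le\sum_{k<n}\mathsf T^kG_0+\mathsf T^nG.$$
The last term tends to zero in $L^p$. Hence $\|G\|_s\le2\|G_0\|_s$. Together with (4.10), this bounds $\|g\|_{L^s(U'')}^s$ by the right side of (4.4), for a fixed open set $U''$ with $U'\Subset U''\Subset U$.

**Step 4: the linear terms.** The interior Calderón–Zygmund estimate gives
$$\|u_t\|_{L^s(U')}+\|D^2u\|_{L^s(U')}\le C\big(\|F\|_{L^s(U'')}+\|Du\|_{L^s(U'')}\big).$$
This form follows from the usual one by working on small cylinders, subtracting a smoothly weighted spatial mean of $u$ at each time, and using Poincaré's inequality. Since $|F|\le f+2g$ and $|Du|\le1+g$, the proof is complete. ∎

## 5. Proofs of Theorems 1 and 2

We first estimate $\Sigma_s$. By definition,
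$$m_j\le C\lambda_j^{q_c-p}\int_{\{f>\eta\lambda_j\}}f^p.$$
Since $p<q$, summing a geometric series gives the first inequality below. Since $p<q_c$, integrating the distribution function of $f$ gives the second:
$$\sum_j\lambda_j^{q-q_c}m_j\le C\|f\|_q^q,\qquad \sup_jm_j\le C\|f\|_{L^{q_c,\infty}}^{q_c}.\tag{5.1}$$
It follows at once that
$$\Sigma_q\le C\|f\|_{L^{q_c,\infty}}^{dq_c}\|f\|_q^q.\tag{5.2}$$

If $q\ge q_c$, then $\gamma'q-d-2\ge0$, and
$$\min\{m_j,\nu_j\}^{\gamma'q-d-1}\le m_j\nu_j^{\gamma'q-d-2}=\lambda_j^{q-q_c}m_j\le C\|f\|_q^q.$$
Therefore
$$\Sigma_q\le C\|f\|_q^{\,q+qd/(\gamma'q-d-1)}=C\|f\|_q^{\,q\kappa(q)}.\tag{5.3}$$

If $q\le q_c$, then $q^*-q_c=(d+1)(q-q_c)$, and
$$\Sigma_{q^*}\le\sum_j\big(\lambda_j^{q-q_c}m_j\big)^{d+1}\le C\|f\|_q^{(d+1)q}=C\|f\|_q^{\,q^*\kappa(q)}.\tag{5.4}$$
In all cases, $\|f\|_{q^*}\le C\|f\|_q$ and $\kappa(q)\ge1$.

**Proof of Theorem 1.** The equation shows that $u\in X_p$. Lift $u$ and $f$ periodically to $\mathbb R^d\times(0,T)$. Then (4.1) holds with $|f|$ in place of $f$, for every $\eta$. Take
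$$\rho=16\sqrt d,\qquad \nu_0=1+1000\rho/\tau,$$
and
$$U'=B_{\sqrt d}\times(\tau,T-\tau),\quad U=B_{2\sqrt d}\times(\tau/2,T-\tau/2),\quad \Omega=B_{501\rho}\times(0,T).$$
The cylinders in (4.3) are compactly contained in $\Omega$ and are controlled by periodicity. None of these choices depends on $u$ or $f$. Norms of $f$ on $\Omega$ are comparable to those on $\Pi$.

Proposition 8 with $s=q^*$, together with (5.3) or (5.4), gives (1.2). With $s=q$ and (5.2), it gives (1.3). ∎

**Proof of Theorem 2.** Let $s=q^*$ or $s=q$, and take $\eta$ from Proposition 8. Recall that $\eta$ does not depend on the domains.

On compact subsets of $\mathcal O$, we have $H(z,\xi)\ge c|\xi|^\gamma-C$. Thus $u\in X_p$. Testing the equation with a cutoff gives
$$\int_\Omega|Du|^\gamma\le C_\Omega\big(1+\|u\|_{L^1(\mathcal O)}+\|f\|_{L^1(\mathcal O)}\big)\qquad\text{for }\Omega\Subset\mathcal O.\tag{5.5}$$

Fix $z_0\in\overline V$. Choose a neighbourhood $\Omega\Subset\mathcal O$ of $z_0$ on which $|h/h(z_0)-1|\le\eta/2$. The function $\hat u=h(z_0)^{1/(\gamma-1)}u$ satisfies
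$$|L_1\hat u|\le C(1+|f|)+\eta|D\hat u|^\gamma\qquad\text{in }\Omega.$$
Choose neighbourhoods $U'\Subset U\Subset\Omega$ of $z_0$. Take $\rho$ so small that $Q^\nu_{500\rho\nu}(z)\Subset\Omega$ for all $z\in U$ and $\nu\ge1$.

For $N\ge\rho\nu$, we have
$$N\nu^{\gamma'-2}\ge\rho\nu^{\gamma'-1},\qquad \nu^{\gamma'}|Q^\nu_N(z)|\ge|Q_1|\rho^{d+1}\nu^{\gamma'-1}.$$
Using either the oscillation of $u$ or (5.5), we see that (4.3) holds for $\hat u$ if $\nu_0^{\gamma'-1}=C(1+\mathcal M)$ with $C$ large. Then $\lambda_0\le C(1+\mathcal M)^\gamma$.

Apply Proposition 8 and (5.2)–(5.4) with source $C(1+|f|)$. Finally, cover $\overline V$ by finitely many sets $U'$. ∎

## 6. Proof of Theorem 3

The examples come from a negative source in a thin tube, which creates a large gradient in a much wider region.

**Construction.** Let $W(x,t)=\sqrt{1+|x|^2}-(t-1)/2$. Then $L_1W\ge-(d+1)$ everywhere, and $L_1W\to1/2$ as $|x|\to\infty$. Fix $r_0$ such that
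$$L_1W\ge-(d+1)\mathbf 1_{B_{r_0}}(x).$$
Let $N\ge N_0$, where $N_0=N_0(d,\gamma,T,\tau)$ is large, and let $\ell\ge2N$. Choose a smooth function $F$, $\ell\mathbb Z^d$-periodic in $x$, such that:

* $0\le F\le d+1$;
* $F=d+1$ on $B_{r_0}\times[1,N]$;
* $F$ is supported in $(B_{2r_0}+\ell\mathbb Z^d)\times(0,N+1)$.

Let $w$ be the periodic classical solution of $L_1w=-F$ that vanishes for $t\le0$. It exists for all times, by the maximum principle for $w$ and $Dw$. It satisfies
$$-(d+1)(N+1)\le w\le0.$$
We have $w\le W$ at $t=1$, and $w-W\to-\infty$ as $|x|\to\infty$. Comparison on $\mathbb R^d\times[1,N]$ gives $w\le W$. In particular,
$$w(x,N)\le-N/8\qquad\text{for }|x|\le N/4.\tag{6.1}$$

Take $\psi\in C_c^\infty(B_N)$ with $0\le\psi\le1$, $\psi=1$ on $B_{N/4}$, and $|\Delta\psi|\le CN^{-2}$. Testing the equation gives
$$\int_0^N\!\!\int\psi|Dw|^\gamma=-\int\psi\,w(\cdot,N)+\int_0^N\!\!\int(w\Delta\psi-F\psi)\ge cN^{d+1}-CN^d-CN.$$
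For $N_0$ large, Hölder's inequality therefore yields
$$\int_0^N\!\!\int_{B_N}|Dw|^{\gamma s}\ge c_sN^{d+1}\qquad(1\le s<\infty).$$

Now let $k$ be a positive integer, let $\nu\ge2kN$, and take $\ell=\nu/k$. Define
$$u(x,t)=\nu^{\gamma'-2}w\big(\nu x,\nu^2(t-T/2)\big).$$
This function is $\mathbb Z^d$-periodic, vanishes for $t\le T/2$, and solves (1.1) with a smooth source $f\le0$. For $N_0$ large, $(N+1)/\nu^2\le\frac12(T/2-\tau)$. Changing variables gives
$$\|f\|_q^q\le Ck^d\nu^{\gamma'q-d-2}N,\qquad
\big\||Du|^\gamma\big\|_{L^s(\Pi_\tau)}^s\ge c_sk^d\nu^{\gamma's-d-2}N^{d+1},\qquad
\|u\|_\infty\le C\nu^{\gamma'-2}N.\tag{6.2}$$
It remains to choose the parameters. Put $e=d+2-\gamma'q$.

**Part 1.** Take $k=1$, $\nu=2N$ and $N^{\gamma'q-d-1}=M^q$. Then $\|f\|_q\le CM$ and
$$\big\||Du|^\gamma\big\|_q^q\ge cN^{\gamma'q-1}=cM^{q\kappa(q)}.$$

**Part 2.** Here $0\le e<2-\gamma'<1$. Take $k=1$ and $N=M^q\nu^e$, and let $\nu\to\infty$. The condition $\nu\ge2N$ holds eventually. By (6.2), $\|u\|_\infty\to0$, $\|f\|_q\le CM$, and
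$$\big\||Du|^\gamma\big\|_s^s\ge c_sM^{(d+1)q}\nu^{\gamma'(s-q^*)}.$$
Taking $s=q^*$ and $s>q^*$ gives the two assertions.

**Part 3.** Here $0<e<d+2-\gamma'$. On the open convex set
$$\{(a,b):0<a<2-\gamma',\ 0<b<1-a\},$$
the function $(d+1)a+db$ takes every value in $(0,d+2-\gamma')$. Choose a point where it equals $e$, and then increase $b$ slightly. This gives
$$a+db<e<(d+1)a+db.$$
Take $N=\nu^a$ and $k=\lfloor\nu^b\rfloor$. The assertion follows from (6.2), with $s=q$, as $\nu\to\infty$.

**Part 4.** Here $e>2-\gamma'$. Take $k=1$ and $N=\nu^a$, with $2-\gamma'<a<\min\{e,1\}$. As $\nu\to\infty$, we have $\|f\|_q\to0$. By (6.1), $u(0,t_1)\to-\infty$, where $t_1=T/2+N/\nu^2$.

For $|x|\le\sqrt d$, divide the segment from $(0,t_1)$ to $(x,T-\tau)$ into $n$ equal steps, with $n\ge2d/(T/2-\tau)$ fixed. In each step, the squared spatial increment is at most the time increment. Since $L_1u\le0$, Lemma 5 gives
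$$\max_{\mathbb T^d}u(\cdot,T-\tau)\le u(0,t_1)+C\longrightarrow-\infty.$$
Integrating (1.1), we conclude that
$$\int_{\Pi_\tau}|Du|^\gamma=\int_{\Pi_\tau}f-\int_{\mathbb T^d}u(\cdot,T-\tau)\longrightarrow\infty.\qquad∎$$
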